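\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ch}{ch}
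\DeclareMathOperator{\End}{End}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Thresholds and Ricci curvature on moduli of bundles]{Log canonical thresholds and Ricci curvature on the moduli spaces of stable vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space of semistable bundles of rank $r$ and fixed determinant on any compact Riemann surface of genus at least two. When $r$ is a prime power, we show that Tian's invariant with respect to the $r$-torsion of the Jacobian is exactly $\frac12$, leaving aside the case where the moduli space is $\bbP^3$. The stability threshold therefore exceeds $\frac12$, and the smooth moduli spaces carry K\"ahler metrics with $\Ric(\omega)>\frac12\omega$, whatever the genus and however large the prime power. We also extend Koll\'ar's theorem on the singularities of theta divisors to parabolic bundles of every rank. In rank one, we prove the sharp bound $\delta\ge2$ for all principally polarized abelian varieties.
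\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Quillen \cite{Q} and of Bismut and Freed \cite{BF}, local index theory has been the main source of curvature formul\ae{} on moduli spaces of bundles. The tangent bundle of such a space is the cokernel bundle of the family $\db_{\End(E)}$, so the curvature of the determinant line of this family governs the Ricci form. It was computed by Zograf and Takhtajan on closed surfaces \cite{TZ89} and later for parabolic bundles \cite{TZ2}. Albin and Rochon \cite{AR} derived it from a families index theorem for hyperbolic cusp operators, together with the whole Chern character.

When there are no punctures and the determinant is fixed, these formul\ae{} say that the natural metric on the moduli space $\cN$ is Einstein up to a multiple of $i\partial\db\log\det\Delta$. In particular $\cN$ is Fano, and one would like to know whether the error can be removed by changing the metric. It is expected that it can, that is, that $\cN$ admits a K\"ahler--Einstein metric; see \cite[Problem 11.2]{AIM} and the discussion in \cite{Zhao}. The expectation is confirmed in rank two and genus two (see \cite{Nadel}), and Wang and Wen \cite{WW} have proved in all ranks that the tangent sheaf is stable. Progress on this question is measured by the stability threshold $\delta(\cN)$. For smooth $\cN$, the number $\min(1,\delta(\cN))$ is the best lower bound that one can approach for the Ricci curvature. We know of no earlier estimate for it that stays away from zero as the rank grows.

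To bound $\delta(\cN)$ from below, one has to control how singular the sections of the determinant line bundle can be. Our main result (theorem~\ref{alpha}) does this optimally for divisors invariant under the group $G$ of $r$-torsion line bundles, when $r$ is a prime power. It gives (theorem~\ref{ricci})
\[
 \alpha_G(\cN)=\tfrac12,\qquad \delta(\cN)>\tfrac12
\]
for every surface and every determinant, with one exception, $\cN=\bbP^3$, where $\delta=1$. For general $r$ we obtain the lower bound $m/2r$, where $m$ is the largest prime power dividing $r$. This falls short of the bound $\delta(\cN)\ge1$ that a K\"ahler--Einstein metric requires, and we do not settle that problem.

The proof spreads the multiplier ideal of a singular divisor over the moduli stack by Hecke modifications, one point of the surface at a time, until it becomes zero. Just before it does, it defines a complex of rank one and Euler characteristic zero on a projective space $\bbP^{r-1}$. This projective space can be chosen to carry an action of a finite Heisenberg group, and a congruence then shows that no such complex exists.

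Without any symmetry, a simpler version of the argument bounds the singularities of all determinant divisors on all moduli stacks of parabolic bundles (theorem~\ref{par}). This is a nonabelian counterpart of the theorems of Koll\'ar \cite{Kol} and of Ein and Lazarsfeld \cite{EL} on theta divisors. In rank one we can go further by a factor of two, and reach the optimal constant (theorem~\ref{abelian}).

Several ingredients have precedents. Hecke modifications in this setting go back to Narasimhan and Ramanan \cite{NR}. Propagating non-klt loci along rational curves of low degree is an idea found in the work of Viehweg \cite{Vie} and Hwang \cite{Hw}. Cheltsov and Shramov \cite{CS} combined vanishing theorems with the representation theory of finite groups, including Heisenberg groups, to bound thresholds on projective space. The Frobenius duality used in rank one also underlies Pande's bound on the Frobenius $\alpha$-invariant \cite{Pa}.

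We proceed as follows. In \S\ref{s1} we recall the moduli spaces and the thresholds, and reduce the problem to the moduli stack. In \S\ref{s2} we establish three facts about Hecke modifications. The thresholds are estimated in \S\ref{s3}, and the consequences for the Ricci curvature are drawn in \S\ref{s4}. Appendix~\ref{app} treats rank one.

\section{Moduli spaces and thresholds}\label{s1}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$, let $r\ge2$, and let $\Lambda$ be a line bundle of degree $d$. Denote by $\cN$ the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$, and by $\cN^s$ its stable locus. It has dimension $n=(r^2-1)(g-1)$. By \cite{DN}, $\cN$ is locally factorial, its Picard group is freely generated by an effective ample class $\Theta$, and
\[
 -K_\cN=2\gcd(r,d)\,\Theta .
\]
Its singularities are rational, so it is a klt Fano variety. It is smooth when $\gcd(r,d)=1$. The group $G\cong(\bbZ/r)^{2g}$ of $r$-torsion line bundles acts on $\cN$ by tensor product. When $g=r=2$ and $d$ is even, $\cN=\bbP^3$. We call this the \textbf{exceptional case}.

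Let $X$ be a klt projective variety of dimension $n$, with an ample class $L$. For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy, and set
\[
 S(F)=\frac1{L^n}\int_0^\infty\vol(L-tF)\,dt,\qquad
 T(F)=\sup\{\ord_F(D): 0\le D\sim_\bbQ L\}.
\]

\begin{definition}
The \textbf{stability threshold} is $\delta(X,L)=\inf_F A(F)/S(F)$. We write $\delta(\cN)$ for $\delta(\cN,-K_\cN)$. The \textbf{equivariant Tian invariant} $\alpha_G(\cN)$ is the supremum of the $t$ such that $(\cN,tD)$ is log canonical for every effective $G$-invariant $\bbQ$-divisor $D\sim_\bbQ-K_\cN$.
\end{definition}

We need three known results about these invariants.

\begin{proposition}\label{known}
Let $X$ be a klt Fano variety and $L=-K_X$.
\begin{enumerate}
\item One has $S(F)\le\frac n{n+1}T(F)$ for every $F$ \cite{BJ}.
\item If a finite group acts on $X$ and $\delta(X)<1$, then $\delta(X)$ is the infimum of $A(F)/S(F)$ over the invariant prime divisors $F$ over $X$ \cite[Theorem 1.2]{Zhu}.
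\item If $X$ is smooth, $\omega_0\in c_1(X)$ is K\"ahler and $0\le\beta<\min(1,\delta(X))$, there is a K\"ahler form $\omega\in c_1(X)$ with $\Ric(\omega)=\beta\omega+(1-\beta)\omega_0$ \cite{Sz,BBJ,CRZ}.
\end{enumerate}
\end{proposition}

For an effective $\bbQ$-divisor $D$ on a smooth variety, let $\cJ(D)$ be its multiplier ideal. It is nonzero, and it is the unit ideal exactly when the pair is klt. We use two of its properties \cite[Chapter 9]{Laz}.

\begin{proposition}\label{nadel}
\begin{enumerate}
\item If $f$ is a smooth morphism, then $\cJ(f^*D)=f^*\cJ(D)$.
\item If $f:W\to B$ is a projective morphism of smooth varieties, and $M$ is a line bundle such that $M-K_W-D$ is $f$-ample, then $R^if_*(M\otimes\cJ(D))=0$ for $i>0$.
\end{enumerate}
\end{proposition}

By (1), multiplier ideals are defined on smooth algebraic stacks, and (2) can be applied there after passing to a chart.

Let $\cM$ be the stack of all $\PGL_r$-bundles on $\Sigma$. We think of them as vector bundles $E$ up to tensoring by a line bundle, and write $\ad E$ for the bundle of traceless endomorphisms. The stack is smooth, with canonical bundle $K_\cM=\det R\Gamma(\Sigma,\ad E)$. Its connected components $\cM^d$ are indexed by the degree modulo $r$. The stable locus of $\cM^d$ is $[\cN^s/G]$. Outside the exceptional case its complement has codimension at least two, by the usual count of extensions.

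\begin{lemma}\label{compare}
Outside the exceptional case, an effective $G$-invariant $\bbQ$-divisor $D\sim_\bbQ-tK_\cN$ determines an effective $\bbQ$-divisor $D_\cM\sim_\bbQ-tK_\cM$ on $\cM^d$. If $(\cM^d,D_\cM)$ is klt, so is $(\cN,D)$.
\end{lemma}

\begin{proof}
We define $D_\cM$ by descending $D$ to $[\cN^s/G]$ and taking the closure. Let $\cB$ be the stack of semistable bundles with determinant $\Lambda$. It maps to $\cN$ and is \'etale over $\cM^d$. The pull-backs of $K_\cN$ and $D$ to $\cB$ agree with those of $K_\cM$ and $D_\cM$, because they agree on the stable locus.

Let $F$ be a prime divisor over $\cN$. By semistable reduction \cite{Lan}, there are a smooth variety $U$, a morphism $U\to\cB$ with $U\to\cN$ dominant and generically finite, and a prime divisor $F'\subset U$, such that $\ord_{F'}$ restricts to $e\ord_F$ for some $e\ge1$. The ramification formula gives
\[
 1+\ord_{F'}(K_U-K_\cN)=eA(F),\qquad \ord_{F'}(D)=e\ord_F(D).
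\]
Choose a smooth chart $R\to\cM^d$ whose image contains the image of the generic point of $F'$. Then $U\times_\cM R$ is smooth over $U$ and generically finite over $R$. Its relative canonical divisor over $R$ is the pull-back of $K_U-K_\cM$. The klt condition is preserved by generically finite crepant pull-back \cite[Proposition 5.20]{KM}. Applied to a component of the preimage of $F'$, this gives
\[
 1+\ord_{F'}(K_U-K_\cM)>\ord_{F'}(D_\cM).
\]
Hence $A(F)>\ord_F(D)$.
\end{proof}

\section{Hecke modifications}\label{s2}

Given distinct points $x_1,\dots,x_i$ of $\Sigma$, let $\cW_i$ be the stack of inclusions $E\subset E'$ of bundles of rank $r$ with $E'/E\cong\bbC_{x_1}\oplus\dots\oplus\bbC_{x_i}$, up to tensoring by a line bundle. It has two projections
\[
 p_i,\pi_i:\cW_i\to\cM,\qquad p_i(E\subset E')=E,\quad \pi_i(E\subset E')=E'.
\]
Both are smooth and projective, with fibres $(\bbP^{r-1})^i$. A point in the fibre of $p_i$ is a line in each $E_{x_j}$, and a point in the fibre of $\pi_i$ is a hyperplane in each $E'_{x_j}$. For a single point $x$ we write $\cZ_x$, $p$ and $\pi$. Performing the modifications in order gives
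\begin{equation}\label{tower}
 \cW_i=\cW_{i-1}\times_\cM\cZ_{x_i},
\end{equation}
where the fibre product is taken over $\pi_{i-1}$ and $p$.

\begin{lemma}\label{degree}
The restriction of $p_i^*K_\cM^{-1}$ to a fibre of $\pi_i$ is $\cO(2r,\dots,2r)$.
\end{lemma}

\begin{proof}
Along a line in the $j$th factor, $E$ is the kernel of a surjection from a constant bundle on $\Sigma\times\bbP^1$ onto $\cO_{x_j\times\bbP^1}(1)$. So $c_1(E)$ is a multiple of the class of $x_j\times\bbP^1$, and $\int\ch_2(E)=-1$. It follows that
\[
 \int\ch_2(\ad E)=\int\big(2r\ch_2(E)-c_1(E)^2\big)=-2r .
\]
By Grothendieck--Riemann--Roch, this is the degree of $K_\cM$ on the line.
\end{proof}

The next lemma applies to every bundle, stable or not.

\begin{lemma}\label{dense}
For each $E\in\cM^d$ there are distinct points $x_1,\dots,x_N$ such that $\pi_N(p_N^{-1}(E))$ is dense in $\cM^{d+N}$.
\end{lemma}

\begin{proof}
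Let $E'\supset E$ correspond to lines $L_j\subset E_{x_j}$. The sheaf $\mathfrak p=\ad E\cap\ad E'$ consists of the traceless endomorphisms of $E$ preserving all the $L_j$. The Kodaira--Spencer map of the family $p_N^{-1}(E)$ at $E'$ is the connecting homomorphism
\[
 H^0(\ad E/\mathfrak p)=H^0\big((\ad E+\ad E')/\ad E'\big)\to H^1(\ad E').
\]
Its cokernel is $H^1(\ad E+\ad E')$. By Serre duality and the trace form, this is dual to $H^0(\mathfrak p\otimes K_\Sigma)$.

A nonzero section of $\ad E\otimes K_\Sigma$ is not scalar at a general point $x$, so it does not preserve a general line in $E_x$. Adding a general pair $(x,L)$ therefore lowers $h^0(\mathfrak p\otimes K_\Sigma)$ as long as this number is positive. After finitely many steps it is zero. The map $p_N^{-1}(E)\to\cM^{d+N}$ is then smooth at the point we have chosen, and its image contains a nonempty open substack.
\end{proof}

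Let $\zeta=e^{2\pi i/r}$. Let $a,b$ be the automorphisms of $\bbC^r$ given by $ae_j=\zeta^je_j$ and $be_j=e_{j+1}$, for $j\in\bbZ/r$. Then $ab=\zeta ba$, so they generate an abelian subgroup $H$ of $\PGL_r$.

\begin{lemma}\label{heis}
Each component of $\cM$ contains a bundle on which $H$ acts by automorphisms, the action on each projective fibre being conjugate to the standard one.
\end{lemma}

\begin{proof}
Let $A_1,B_1,\dots,A_g,B_g$ be the standard generators of $\pi_1(\Sigma)$. Send $A_1$ to $a$, $B_1$ to $b^e$, and the others to the identity. This defines a flat $\PGL_r$-bundle whose holonomy is centralized by $H$. Its class in $H^2(\Sigma,\mu_r)$ is given by the commutator $\zeta^e$, so all components occur as $e$ varies.
\end{proof}

\section{The log canonical thresholds}\label{s3}

The main estimate takes place on the stack $\cM$.

\begin{proposition}\label{main}
Let $m$ be a power of a prime $\ell$, with $m>1$ dividing $r$. If $D\sim_\bbQ-tK_\cM$ is an effective $\bbQ$-divisor on $\cM^d$ and $t<m/2r$, then $(\cM^d,D)$ is klt.
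\end{proposition}

\begin{proof}
Put $c=2rt$, so that $c<m\le r$. Suppose that $\cJ_0=\cJ(D)$ vanishes at some point $E\in\cM^d$. Choose $x_1,\dots,x_N$ for this $E$ as in lemma~\ref{dense}, and define ideal sheaves
\[
 \cJ_i=\pi_{i*}\,p_i^*\cJ_0\subset\pi_{i*}\cO=\cO_{\cM^{d+i}},\qquad 1\le i\le N .
\]

\smallskip
\emph{Step 1: vanishing.} Over a suitable chart of $\cM^{d+i}$, the map $\pi_i$ is a product of projectivized vector bundles. Let $\cO(j)$ be the $j$th power of the hyperplane bundle of the last factor. Since $p_i$ is smooth, $p_i^*\cJ_0=\cJ(p_i^*D)$. By lemma~\ref{degree}, the class $\cO(j)-K_{\cW_i}-p_i^*D$ has multidegree
\[
 (r-c,\dots,r-c,\ j+r-c)
\]
on the fibres of $\pi_i$. It is relatively ample when $j\ge m-r$. Proposition~\ref{nadel} gives
\begin{equation}\label{van}
 R^k\pi_{i*}\big(p_i^*\cJ_0\otimes\cO(j)\big)=0,\qquad k>0,\quad j\ge m-r .
\end{equation}
In particular, $R\pi_{i*}p_i^*\cJ_0=\cJ_i$. Use this for $i-1$, together with \eqref{tower}, flat base change and the projection formula. On $\cZ_{x_i}$ we obtain
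\begin{equation}\label{step}
 R\pi_*\big(p^*\cJ_{i-1}\otimes\cO(j)\big)=R\pi_{i*}\big(p_i^*\cJ_0\otimes\cO(j)\big).
\end{equation}

\smallskip
\emph{Step 2: the last nonzero ideal.} A local section of $\cJ_N$ pulls back to a function vanishing on $p_N^{-1}(E)$. It therefore vanishes on a dense subset of the smooth stack $\cM^{d+N}$. So $\cJ_N=0$, whereas $\cJ_0\ne0$. Let $i\ge1$ be the first index with $\cJ_i=0$, and set $\cF=p^*\cJ_{i-1}$ on $\cZ_{x_i}$. This is a nonzero ideal sheaf on a smooth connected stack, hence a perfect complex of rank one. We claim that
\begin{equation}\label{acyclic}
 R\pi_*\big(\cF\otimes\cO(j)\big)=0,\qquad m-r\le j\le0 .
\end{equation}
The higher direct images vanish by \eqref{van} and \eqref{step}. For $j=0$, the direct image itself is $\cJ_i=0$. For $j<0$, it is contained in $\pi_*\cO(j)=0$.

\smallskip
\emph{Step 3: a congruence.} Take a point of $\cM^{d+i}$ as in lemma~\ref{heis}. Let $C$ be the derived restriction of $\cF$ to the fibre $\bbP^{r-1}$ of $\pi$ over this point. It is an $H$-equivariant perfect complex of rank one. Put
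\[
 P(j)=\chi\big(\bbP^{r-1},C\otimes\cO(j)\big).
\]
Since $\pi$ is flat, \eqref{acyclic} and base change give $P(j)=0$ for $m-r\le j\le0$.

The matrices $a$ and $b$ act on $C$ through $H$, and they act on $\cO(j)$. They therefore act on each hypercohomology group $V$ of $C\otimes\cO(j)$, with commutator the scalar $\zeta^{\pm j}$. Taking determinants, we see that $r$ divides $j\dim V$. If $0<j<m$, then $m$ does not divide $j$, so $\ell$ divides $\dim V$. Thus $\ell$ divides $P(j)$ for each of the $r$ consecutive integers
\[
 j=m-r,\ \dots,\ m-1 .
\]
On the other hand, $C$ has rank one, so $P$ is a polynomial with leading term $j^{r-1}/(r-1)!$. Its difference of order $r-1$ is
\[
 \sum_{k=0}^{r-1}(-1)^k\binom{r-1}{k}P(m-1-k)=1 .
\]
The left side is divisible by $\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{alpha}
Let $m$ be the largest prime power dividing $r$. Outside the exceptional case,
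\[
 \frac m{2r}\le\alpha_G(\cN)\le\frac12
\]
for every $\Sigma$ and $\Lambda$. In particular, $\alpha_G(\cN)=\frac12$ when $r$ is a prime power.
\end{theorem}

\begin{proof}
The lower bound follows from proposition~\ref{main} and lemma~\ref{compare}.

For the upper bound, recall that $K_\cM$ has a square root, the Pfaffian line bundle \cite{LS}. Its inverse pulls back to a $G$-linearized line bundle on $\cN^s$. As $\Pic(\cN)$ is torsion free, this is the restriction of $\gcd(r,d)\Theta$, which has nonzero sections. The abelian group $G$ has an eigenvector among these sections. The divisor $B$ of an eigenvector is nonzero, integral and invariant, with $2B\sim-K_\cN$. The pair $(\cN,2tB)$ is not log canonical for $t>\frac12$.
\end{proof}

We now drop the invariance and allow parabolic structures. Fix distinct points $y_1,\dots,y_s$ of $\Sigma$, with $s\ge1$. Let $\cP$ be the stack of bundles with determinant $\Lambda$ and a full flag at each of these points. Bundles with partial flags, or with none, are included by pulling back to $\cP$, since log canonicity can be tested after a smooth surjective base change.

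The flag at $y_u$ is the same as a chain of sheaves
\[
 \dots\supset E_0=E\supset E_1\supset\dots,\qquad E_{j+r}=E_j(-y_u),
\]
with successive quotients of length one. Forgetting the members whose index is congruent to $j$ modulo $r$ defines a $\bbP^1$-fibration $f_{u,j}$ of $\cP$. For a line bundle $\cL$ on $\cP$, let $\lambda_{u,j}$ be its degree on the fibres of $f_{u,j}$, and set
\[
 \lambda(\cL)=\min_u\ \max_{j\in\bbZ/r}\ \lambda_{u,j}.
\]

\begin{theorem}\label{par}
Let $D$ be the divisor of a nonzero section of $\cL$. Then $(\cP,tD)$ is klt whenever $t\ge0$ and $t\lambda(\cL)<1$.
\end{theorem}

\begin{proof}
Fix $u$ attaining the minimum, and put $\cJ=\cJ(tD)$. Let $f=f_{u,j}$ for any $j$, and work over a chart on which $f$ has a relative hyperplane bundle. The class $\cO(-1)-K_\cP-tD$ has degree $1-t\lambda_{u,j}>0$ on the fibres. Proposition~\ref{nadel} gives
\[
 R^1f_*(\cJ\otimes\cO(-1))=R^1f_*\cJ=0 .
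\]
Also $f_*(\cJ\otimes\cO(-1))\subset f_*\cO(-1)=0$. The Beilinson resolution on a $\bbP^1$-bundle then shows that $\cJ=f^*f_*\cJ$. So the zero locus of $\cJ$ is a union of fibres of $f_{u,j}$, for every $j$.

Any two points of $\cP$ are joined by a chain of such fibres. Indeed, on the affine curve $\Sigma\setminus\{y_u\}$, two bundles of the same rank and determinant are isomorphic, compatibly with their determinants. The isomorphism can be chosen to match the flags at the other points, since any elements of the groups $\SL(E_{y_v})$, $v\ne u$, are realized by a single automorphism of determinant one. Our two points thus come from two points of the affine flag variety of $\SL_r$ at $y_u$. By the Bruhat decomposition, these are joined by a chain of lines of the required types.

The zero locus of $\cJ$ is therefore empty or all of $\cP$. As $\cJ\neq0$, it is empty.
\end{proof}

In terms of the families of $\db$-operators, this reads as follows. Let $F$ be a Hermitian holomorphic bundle of rank $\rho$ with $\chi(E\otimes F)=0$ for $E\in\cN$. Give each stable $E$ its Hermitian--Einstein metric, and let $\det\Delta_{E\otimes F}$ be the zeta-regularized determinant of $\db^*\db$, taken to be zero when there is a kernel.

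\begin{corollary}\label{det}
If $\det\Delta_{E\otimes F}$ is not identically zero on $\cN^s$, then $(\det\Delta_{E\otimes F})^{-t}$ is locally integrable on $\cN^s$ for every $t<1/\rho$.
\end{corollary}

\begin{proof}
By \cite{Q}, the determinant is the squared Quillen norm of the canonical section of $\cL=\det R\Gamma(E\otimes F)^{-1}$, and the Quillen metric is smooth. Pull back to $\cP$ with one marked point. Then $\cL$ is trivial on the fibres of $f_{1,j}$ for $j\ne0$. It has degree $\rho$ on the fibres of $f_{1,0}$, by the computation in lemma~\ref{degree}. So $\lambda(\cL)=\rho$, and theorem~\ref{par} gives the claim by the analytic description of the multiplier ideal.
\end{proof}

For $\rho=1$ the exponent cannot be improved, since the determinant vanishes along a divisor.

\section{The Ricci curvature of the moduli space}\label{s4}

\begin{theorem}\label{ricci}
Let $m$ be the largest prime power dividing $r$. For every $\Sigma$ of genus $g\ge2$ and every $\Lambda$,
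\[
 \delta(\cN)\ge\frac{n+1}{n}\cdot\frac m{2r}.
\]
In particular, $\delta(\cN)>\frac12$ when $r$ is a prime power. If moreover $\gcd(r,d)=1$, then for every K\"ahler form $\omega_0\in c_1(\cN)$ there is a K\"ahler form $\omega\in c_1(\cN)$ with
\[
 \Ric(\omega)=\tfrac12\omega+\tfrac12\omega_0>\tfrac12\omega .
\]
\end{theorem}

\begin{proof}
The proposed bound is less than one. We may therefore assume that $\delta(\cN)<1$, which rules out the exceptional case since $\delta(\bbP^3)=1$.

Let $F$ be a $G$-invariant prime divisor over $\cN$, and let $D\sim_\bbQ-K_\cN$ be effective. The average of the translates of $D$ under $G$ has the same order along $F$ as $D$. By theorem~\ref{alpha}, this order is at most $\frac{2r}mA(F)$. Hence
\[
 S(F)\le\frac n{n+1}\,T(F)\le\frac n{n+1}\cdot\frac{2r}m\,A(F)
\]
by proposition~\ref{known}(1). The bound on $\delta(\cN)$ follows from proposition~\ref{known}(2), and the last assertion from proposition~\ref{known}(3).
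\end{proof}

One can take for $\omega_0$ the natural K\"ahler form of \cite{TZ89}, scaled to lie in $c_1(\cN)$. The theorem then says that the continuity method starting from it runs at least halfway to a K\"ahler--Einstein metric.

\begin{remark}
The restriction to prime powers enters only in Step 3 of the proof of proposition~\ref{main}, where it is needed. For $r=6$, the Segre variety $\bbP^1\times\bbP^2\subset\bbP^5$ is $H$-invariant, and its ideal sheaf has rank one and Euler characteristic zero. We do not know whether $\alpha_G(\cN)=\frac12$ in every rank.
\end{remark}

\begin{remark}
Since $\alpha_G(\cN)\le\frac12$, estimates on individual divisors cannot lead to $\delta(\cN)\ge1$. The missing factor of two has to come from the difference between the average order of vanishing $S$ and the maximal one $T$. The appendix obtains exactly this factor in rank one. We have not been able to extend that argument to higher rank.
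\end{remark}

\appendix
\section{The stability threshold in rank one}\label{app}

In rank one, the moduli space with varying determinant is the Jacobian, and the determinant line bundle is its principal polarization. The theorem of \cite{EL} says that $T(F)\le A(F)$ for every $F$. We show that $S(F)$ is at most half of this bound. The proof does not use the surface, so we give it for all principal polarizations.

\begin{theorem}\label{abelian}
Every complex principally polarized abelian variety $(X,L)$ satisfies $\delta(X,L)\ge2$. Equality holds if $(X,L)$ has an elliptic curve as a polarized direct factor.
\end{theorem}

\begin{proof}
Let $g=\dim X$, and let $F$ be a smooth prime divisor on a smooth projective birational model $\mu:Y\to X$. Put $A=A(F)$. For a line bundle $M$ numerically equivalent to $L$, set
\[
 \sigma_k(M)=\sum_{j\ge1}h^0\big(Y,\mu^*M^k(-jF)\big).
\]
Since $h^0(M^k)=k^g$, we have $\sigma_k(M)/k^{g+1}\to S(F)$ \cite{BJ}. The limit depends only on the numerical class of $M$ and is unchanged by field extension. We apply this to $M_\eta=L\otimes Q_\eta$, where $Q_\eta$ is the generic point of $\Pic^0(X)$.

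Spread out $X,L,Y,F$ and $\mu$ over a finitely generated ring. For every large prime $p$ we get a reduction over $\overline{\mathbb F}_p$ with the same discrepancy. By semicontinuity, $\sigma_p(M_\eta)\le\sigma_p(M)$ for every $M=L\otimes Q$ on the reduction, with $Q\in\Pic^0$. To prove $S(F)\le A/2$, it therefore suffices to find one such $M$ with
\begin{equation}\label{goal}
 \sigma_p(M)\le\tfrac12(p-1)A\,p^g .
\end{equation}
From now on we work on the reduction. Fix a closed point $x\in\mu(F)$ with local coordinates $z_1,\dots,z_g$. Let
\[
 R=\cO_{X,x}/(z_1^p,\dots,z_g^p),
\]
which has dimension $p^g$.

\smallskip
\emph{For general $Q$, evaluation $H^0(M^p)\to R$ is an isomorphism.} Let $\phi:X\to X'$ be the relative Frobenius. Then $M^p=\phi^*M'$, where $M'$ is the Frobenius twist of $M$. The map in question is the evaluation at $\phi(x)$ of the sections of $M'\otimes\phi_*\cO_X$. The bundle $\phi_*\cO_X$ is translation invariant, so it has a filtration whose $p^g$ quotients $Q_i$ lie in $\Pic^0(X')$ \cite[Theorem 4.17]{Muk}. Each $M'\otimes Q_i$ has one section up to scale and no higher cohomology. For general $Q$, none of these finitely many sections vanishes at $\phi(x)$. The evaluation map is then triangular with nonzero diagonal.

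\smallskip
\emph{The filtration of $R$ by $\ord_F$ is isotropic.} Let $R_j\subset R$ be the image of $\{f:\ord_Ff\ge j\}$. Put $dz=dz_1\wedge\dots\wedge dz_g$, and define $\Phi(f)$ by $\mathcal C(f\,dz)=\Phi(f)\,dz$, where $\mathcal C$ is the Cartier operator. Then $\Phi(f)(x)^p$ is the coefficient of $(z_1\cdots z_g)^{p-1}$ in $f$. Taking this coefficient of a product defines a perfect pairing on $R$.

The form $dz$ has order $A-1$ along $F$. If $\ord_Ff>(p-1)A$, then $f\,dz$ has order at least $pA$, so $\mathcal C(f\,dz)$ has order at least $A$. This means that $\ord_F\Phi(f)\ge1$, and in particular $\Phi(f)(x)=0$. Consequently $R_j$ and $R_{j'}$ are orthogonal whenever $j+j'>(p-1)A$.

\smallskip
Write $J=(p-1)A$. We conclude that $R_j=0$ for $j>J$, and that
\[
 \dim R_j+\dim R_{J+1-j}\le p^g,\qquad1\le j\le J .
\]
For general $Q$, the space $H^0(\mu^*M^p(-jF))$ injects into $R_j$. Summing over $j$ gives \eqref{goal}.

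Finally, suppose that $X=X_1\times X_2$ as polarized varieties, with $X_1$ an elliptic curve, and take $F=\{0\}\times X_2$. Then $A(F)=1$ and $S(F)=\int_0^1(1-t)\,dt=\frac12$.
\end{proof}

\end{document}
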